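\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,latexsym,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{main}{Main Theorem}
\renewcommand{\themain}{}
\renewcommand{\labelenumi}{\roman{enumi})}
\newcommand{\proof}[1][]{\noindent{\it Proof#1: }}
\newcommand{\qed}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\RR}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\bi}{{\boldsymbol i}}
\newcommand{\bj}{{\boldsymbol j}}
\newcommand{\bk}{{\boldsymbol k}}
\newcommand{\ew}{\mathsf w}
\newcommand{\ex}{\mathsf x}
\newcommand{\ey}{\mathsf y}
\newcommand{\ez}{\mathsf z}

\begin{document}

\title{A Short Proof of L\"onne's Presentation for\\ Spaces of Smooth Projective Hypersurfaces}
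\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
L\"onne found a finite presentation for the fundamental group of the space of smooth hypersurfaces of degree $d$ in $\PP^n$. His proof rests on a long computation of the braid monodromy of Brieskorn--Pham singularities. We give a short proof which does without it. Starting from Artin's braid group we add one variable at a time, and each step comes down to an identity for Hurwitz moves on a $2\times2$ matrix. The relations at infinity are found by a positivity argument.
\end{abstract}

\section{Introduction}

Let $V$ be the space of complex forms of degree $d$ in $x_0,\dots,x_n$, and let $\cD\subset V$ be the discriminant, the cone of singular forms. The smooth hypersurfaces of degree $d$ in $\PP^n$ are parameterised by
$$
\cU_{n,d}\quad=\quad(V-\cD)/\CC^*.
$$
For $n=1$ this is the space of sets of $d$ points on the sphere, and its fundamental group is classical.

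\begin{thm}[Zariski \cite{z}, Fadell and Van Buskirk \cite{fvb}]
The group $\pi_1(\cU_{1,d})$ is the quotient of Artin's braid group on $\sigma_1,\dots,\sigma_{d-1}$ by the relation
$(\sigma_{d-1}\cdots\sigma_1)(\sigma_1\cdots\sigma_{d-1})=1$.
\end{thm}

Dolgachev and Libgober \cite{dl} raised the question for other linear systems, and L\"onne \cite{l1} answered it for all $\cU_{n,d}$. To state his result, order the set $I_n=\{1,\dots,d-1\}^n$ lexicographically. Call two distinct elements $\bi,\bj$ \emph{adjacent} if $\bi-\bj$ or $\bj-\bi$ lies in $\{0,1\}^n$. With $\prod^\downarrow$ denoting a product in decreasing order, put
$$
\delta_0=\sideset{}{^\downarrow}\prod_{\bi\in I_n}t_\bi,\qquad\qquad
\delta_\kappa=\prod_{m=1}^{d-1}\ \sideset{}{^\downarrow}\prod_{\bi:\,i_\kappa=m}t_\bi\quad(1\le\kappa\le n).
$$

\begin{main}[L\"onne]
For $n\ge1$ and $d\ge2$ the group $\pi_1(\cU_{n,d})$ has a presentation with generators $t_\bi$, $\bi\in I_n$, and relations
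\begin{enumerate}
\item $t_\bi t_\bj=t_\bj t_\bi$ if $\bi,\bj$ are not adjacent,
\item $t_\bi t_\bj t_\bi=t_\bj t_\bi t_\bj$ if $\bi,\bj$ are adjacent,
\item $t_\bi t_\bj t_\bk t_\bi=t_\bj t_\bk t_\bi t_\bj$ if $\bi>\bj>\bk$ are pairwise adjacent,
\item $(t_\bi^{-1}\delta_0)^{d-1}=(\delta_0t_\bi^{-1})^{d-1}$ for all $\bi$,
\item $\delta_0\delta_1\cdots\delta_n=1$.
\end{enumerate}
Relations i)--iv) present $\pi_1(V-\cD)$.
\end{main}

This is the precise form of the theorem, from section 7 of the arXiv version of \cite{l1}. Its conventions are discussed in section \ref{remarks}. For $d=1$ there are no generators and $\cU_{n,1}=\PP^n$.

We know of no proof other than L\"onne's. It takes relations i)--iii) from his habilitation thesis \cite{l2}, several chapters of which compute the braid monodromy of $x_1^d+\dots+x_n^d$. To this it adds a study of the degrees and coefficients of the discriminant and bifurcation polynomials, and of a special family of degenerations. We use no result of \cite{l1} or \cite{l2}. The argument has three parts.

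\paragraph{1.)}
We first consider only sums $p_1(x_1)+\dots+p_n(x_n)$. The loops around the critical values of a sum $g+p$ form a matrix. Deforming $g$ performs Hurwitz moves on the rows, and deforming $p$ performs them on the columns. These two actions commute, and this yields i)--iii) by induction on $n$. No braid monodromy is computed.

\paragraph{2.)}
In a general pencil of such sums the critical values collide only in pairs. It follows that other polynomials impose no new relation as long as the hypersurface at infinity stays smooth.

\paragraph{3.)}
When the hypersurface at infinity acquires a node, one critical value escapes. For a suitable degeneration with positive coefficients this value is the largest one all along, so its loop is known from the start. This yields iv).

\medskip
The frame of the proof is L\"onne's. We follow him in projecting along the constant term, in using a pencil of linear perturbations, in tracking a critical value of largest modulus, and in obtaining v) from the diagonal forms. The generators go back to Hefez and Lazzeri \cite{hl}. Labelling critical values by parallel rays is borrowed from Bessis \cite{be}. Lemma \ref{product} is an analogue for loops of the product description of vanishing cycles due to Pham \cite{ph} and Gabrielov \cite{ga}. Lemma \ref{perron} is the usual Perron--Frobenius argument, cf.\ \cite{cpz}. What we believe to be new is the induction in section \ref{sums} and the use of positivity in section \ref{infinity}.

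Apart from textbook facts, including Artin's presentation of the braid group, we quote only the Lyashko--Looijenga theorem and two general results on fibrations. They are stated where they are needed.

\section{the critical values}

We set $x_0=1$ and view $V=V_n$ as the space of polynomials of degree at most $d$ in $x_1,\dots,x_n$. Put
$$
G_n=\pi_1(V_n-\cD,\Phi),\qquad \Phi=-x_0^d-\dots-x_n^d,\qquad \mu=(d-1)^n .
$$
Paths are composed from left to right. We allow $V_0-\cD=\CC^*$.

Write $f^{(j)}$ for the part of degree $j$ of $f$. The leading form $f^{(d)}$ is an element of $V_{n-1}$, with $x_n$ in the role of $x_0$. The polynomials with singular leading form make up a hypersurface $\cA$, which is irreducible because discriminants are. We have $\pi_1(V-\cA)=G_{n-1}$.

A polynomial $f\notin\cA$ has $\mu$ critical points, counted with multiplicity, and $f-z\in\cD$ exactly when $z$ is a critical value. Let $F_f$ be the fundamental group of the complement of the critical values in $\CC$, based to the right of all of them. Let $\delta\in F_f$ be the class of a large counterclockwise circle. The map $z\mapsto f-z$ induces a homomorphism $F_f\to G_n$, defined up to conjugation.

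Let $W\subset V-\cA$ be the Zariski open set of polynomials with $\mu$ distinct critical values. The free groups $F_f$ are transported along paths in $W$. Transport preserves $\delta$ and is compatible with the maps to $G_n$.

\begin{lemma}\label{linear}
(a) For any polynomial $f$ and a general linear form $\ell$, the critical points of $f+\ell$ are non-degenerate and have distinct values.

(b) Let $h$ be a form of degree $d$ in $x_1,\dots,x_n$ with $h+\ell\in W$. If $f^{(d)}$ is close enough to $h$, then $f+s\ell\in W$ for all large $|s|$, uniformly for $f$ in a bounded set.
\end{lemma}

\proof
(a) Non-degeneracy is Sard's theorem for the gradient of $f$. The value at a critical point $x$ is then a local function of $\ell$ with differential $\dot\ell\mapsto\dot\ell(x)$. So distinct critical points give distinct functions.

(b) The open set $W$ is invariant under $f(x)\mapsto\lambda^{-d}f(\lambda x)$. For $\lambda^{d-1}=s$ this map takes $f+s\ell$ to $f^{(d)}+\ell+O(1/\lambda)$.
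\qed

\begin{lemma}\label{double}
Let $f_*\notin\cA$ have a critical value of multiplicity two. For $f$ near $f_*$ it splits into values $c,c'$ with $(c-c')^2=a^m$. Here $m\in\{2,3\}$, and $a$ is a holomorphic function of $f$ whose derivative at $f_*$ in the direction of a general linear form is non-zero.
\end{lemma}

\proof
If the value is taken at two non-degenerate points $x,x'$, put $a=c-c'$. Its derivative in the direction $\ell$ is $\ell(x)-\ell(x')$. Otherwise it is taken at one point of type $A_2$. In local coordinates depending on $f$ we then have $f=u^3+au+b+\text{squares}$, and $(c-c')^2$ is a constant multiple of $a^3$. The derivative of $a$ in the direction $\ell$ is the coefficient of $u$ in the class of $\ell$ in the local Jacobian algebra $\CC[u]/(u^2)$.
\qed

Let $\cA'\subset\cA$ consist of those $f$ for which $f^{(d)}$ has exactly one singular point $\xi\in\PP^{n-1}$, the Hessian of $f^{(d)}$ at $\xi$ has rank $n-1$, and $f^{(d-1)}(\xi)\ne0$. This set is Zariski open in $\cA$, hence connected. By lemma \ref{linear}(a) the critical points of a general member are non-degenerate with distinct values.

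\begin{lemma}\label{escape}
For $f_*\in\cA'$ there are a coordinate ball $O$ around $f_*$, in which $\cA$ is given by a coordinate $y$, and a number $R>0$ with the following property. Each $f\in O$ has $\mu-1$ critical values in $|z|<R$. If $y\neq0$, the remaining one is $c_\infty=y^{1-d}\cdot\text{unit}$, and $|c_\infty|>R$. Moreover $f-z\notin\cD$ for $f\in O$ and $|z|=R$.
\end{lemma}

\proof
Let $\hat f$ be the homogenisation of $f$. The solutions of $\partial_1\hat f=\dots=\partial_n\hat f=0$ in $\PP^n$ are the critical points of $f$ and, on $x_0=0$, the singular points of $f^{(d)}$. For $f_*$ the Jacobian matrix of this system at $(0:\xi)$ consists of the Hessian of $f_*^{(d)}$ and the column $\nabla f_*^{(d-1)}(\xi)$. The image of the Hessian is $\{v\mid\xi\cdot v=0\}$, whereas
$$
\xi\cdot\nabla f_*^{(d-1)}(\xi)=(d-1)f_*^{(d-1)}(\xi)\ne0 .
$$
So this solution is simple. As it is the only one on $x_0=0$, there are finitely many solutions, and $\mu-1$ others by B\'ezout. For $f$ near $f_*$ the others stay bounded, while the simple one moves holomorphically, say as $(y:x)$. Thus $\cA=\{y=0\}$ near $f_*$.

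Euler's identity gives $d\,f^{(d)}(x)+(d-1)\,y\,f^{(d-1)}(x)+O(y^2)=0$. Differentiating at $f_*$ in a direction $\dot f$ we get
$$
d\,\dot f^{(d)}(\xi)+(d-1)\,\dot y\,f_*^{(d-1)}(\xi)=0,
$$
so $y$ is a coordinate. The critical value is $y^{-d}\hat f(y,x)=\frac1d\,y^{1-d}\,\partial_0\hat f(y,x)$, and $\partial_0\hat f_*(0,\xi)=f_*^{(d-1)}(\xi)\neq0$. The last inequality also shows that no $f-z$ with $f$ near $f_*$ is singular on $x_0=0$, which gives the final claim.
\qed

\paragraph{Definition}
For $f\in O\cap W$ the fundamental group of $\{|z|\ge R\}-\{c_\infty\}$ is freely generated by the circle $b=\{|z|=R\}$ and a loop $\tau$ around $c_\infty$. The \emph{asymptotic relation} says that $b^{d-1}$ is central in this group.

\medskip
The normal subgroup of $F_f$ defined by this relation does not depend on $R$ or on base points, and it is preserved by transport in $O\cap W$. If $\operatorname{Re}c_\infty>R$, we may let $\tau$ approach $c_\infty$ horizontally from the right. Then $b$ is conjugate to $\tau^{-1}\delta$, and the relation reads
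\begin{equation}\label{asym}
(\tau^{-1}\delta)^{d-1}=(\delta\tau^{-1})^{d-1}.
\end{equation}

\section{arguments of Zariski type}

We use two general results. A morphism of complex varieties is a topological fibre bundle over a dense Zariski open set \cite[Cor.~5.1]{ve}. For a smooth surjective morphism $X\to B$ of smooth irreducible varieties with irreducible fibres, the sequence
$$
\pi_1(\text{general fibre})\to\pi_1(X)\to\pi_1(B)\to1
$$
is exact (Nori \cite[Lemma 1.5(C)]{no}). We also recall the theorem of Zariski and van Kampen.

\begin{lemma}\label{zvk}
Let $B$ be a disc or an affine space, and $X$ the complement of a hypersurface in $B\times\CC^k$. Suppose that $X\to B$ has a continuous section and is a fibre bundle off a hypersurface $\Sigma\subset B$. Then $\pi_1(X)$ is the quotient of the fundamental group of a fibre over $B-\Sigma$ by the monodromy relations $\gamma(u)=u$, $\gamma\in\pi_1(B-\Sigma)$. Base points are taken on the section.
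\end{lemma}

\proof
Over $B-\Sigma$ the fundamental group is a semidirect product. Restoring the preimage of $\Sigma$ kills its meridians. These are the meridians of $\Sigma$, lifted by the section, and they normally generate $\pi_1(B-\Sigma)$.
\qed

Let $K$ be the kernel of $\pi_1(W)\to\pi_1(V-\cA)=G_{n-1}$.

\begin{prop}\label{zariski}
For $f\in W$ the map $F_f\to G_n$ is onto. Its kernel is normally generated by

(a) the relations $\gamma(u)=u$ for $\gamma\in K$ and $u\in F_f$,

(b) the asymptotic relations near points of $\cA'$, transported along paths in $W$.
\end{prop}

\proof
The statement does not depend on $f$. The relations (a) hold in $G_n$, because the section $z\gg0$ is defined over all of $V-\cA$.

Take a small disc transversal to $\cA$ at a general point, and use the section $z=R$ over it. The bounded critical values stay distinct over the disc. Along its boundary $c_\infty$ winds $d-1$ times around $b$, by lemma \ref{escape}. So the monodromy fixes the loops in $|z|\le R$ and conjugates $\tau$ by $b^{\pm(d-1)}$. Its monodromy relations therefore amount to the asymptotic relation. Hence (b) holds in $G_n$.

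Fix $e\in W-\cD$. For general $f$ the line $L=f+\CC e$ has finitely many points outside $W$, and it meets $\cA$ transversally in general points. Consider the plane $P=L+\CC\cdot1$, projected to $L$. Apply lemma \ref{zvk} over a small disc around each point of $L-W$, and glue by the Seifert--van Kampen theorem. This shows that $\pi_1(P-\cD)$ is the quotient of $F_f$ by some of the relations (a) and (b).

It remains to see that $\pi_1(P-\cD)=G_n$. The planes $P$ are the fibres of the projection of $V$ onto a linear complement $V'$ of $\langle e,1\rangle$. Choose a ball $O_e\subset W-\cD$ around $e$, and loops $u_1,\dots,u_\mu$ in $\CC$, based at $0$, which generate the fundamental group of the complement of the critical values for every member of $O_e$. Choose a continuous function $s:V'\to\RR_{>0}$ with $e+f/s(f)\in O_e$. Since $\cD$ is a cone, $f\mapsto f+s(f)e$ is a section of $V-\cD\to V'$. The loops $f+s(f)(e-u_j)$ lie in the fibres and depend continuously on $f\in V'$, so the monodromy fixes them. By the previous paragraph they generate the fundamental group of a general fibre. Lemma \ref{zvk} completes the proof.
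\qed

\section{sums of polynomials in one variable}\label{sums}

Let $S=S_n\subset V-\cA$ be the affine space of sums $p_1(x_1)+\dots+p_n(x_n)$ in which $p_k$ has leading term $-x_k^d$. In this section we show that
$$
\Pi_n\quad=\quad\pi_1(S_n-\cD,\Phi)
$$
is presented by i)--iii), and that the relations \ref{zariski}(a) hold in it.

Let $\Omega\subset S-\cD$ be the set where all critical values have negative real part. It contains $\Phi$. It is contractible, being a bundle of half planes over $S/\CC$. Using $\Omega$ as base point we get a well defined map $\phi_f:F_f\to\Pi_n$ for each $f\in S$. Lemma \ref{zvk}, applied to $S\to S/\CC$, gives the following.

\begin{quote}
(Z) For $f\in S\cap W$ the map $\phi_f$ is onto. A homomorphism $F_f\to H$ factors through $\phi_f$ if and only if it is invariant under $\pi_1(S\cap W)$.
\end{quote}

\subsection{rays and labels}

Each $p\in S_1$ is a translate $q(x+c)$ of exactly one $q\in S_1$ without term of degree $d-1$. By the Lyashko--Looijenga theorem \cite{lo}, the map which sends $q$ to the unordered $(d-1)$-tuple of its critical values is finite, and it is a covering over the tuples of distinct values. So the critical values $c_{k,i}$ of the summands $p_k$ can be moved at will, provided those of each summand stay distinct.

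The critical values of the sum are the numbers $c_{1,i_1}+\dots+c_{n,i_n}$. As linear forms in the $c_{k,i}$ they have distinct coefficient vectors with entries $0$ and $1$, and no three such vectors are collinear. Call the imaginary part of a critical value its \emph{height}. We conclude:

\begin{quote}
(C) In $S$, three critical values, counted with multiplicity, agree only in complex codimension two. Three heights agree only in real codimension two.
\end{quote}

A critical point $x$ of $f\in S$ is \emph{visible} if it is non-degenerate and no other critical point has its value on the ray $f(x)+\RR_{\ge0}$. Its \emph{ray loop} comes in along this ray, encircles $f(x)$ counterclockwise and returns. The image of this loop in $\Pi_n$ is the \emph{label} $t(f,x)$. A label is constant along any path in $S$ on which its critical point stays visible.

Call $f$ \emph{ordered} if it has $\mu$ distinct heights. Its ray loops $u_1,\dots,u_\mu$, numbered from bottom to top, are then a basis of $F_f$, and $\delta=u_\mu\cdots u_1$. When two consecutive heights are exchanged, the product $u_{a+1}u_a$ is preserved, and so is the loop of the value which passes on the right. So the basis changes by the \emph{Hurwitz move}
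$$
(u_a,\,u_{a+1})\quad\mapsto\quad(u_{a+1},\,u_{a+1}u_au_{a+1}^{-1})
$$
or by its inverse.

\paragraph{Definition}
Let $\omega=\exp(2\pi\sqrt{-1}/d)$. For $\bi\in\ZZ^n$ put
$$
\nu_\bi=\sum_{k=1}^n\big(d\,\omega^{-i_k}x_k-x_k^d-(d-1)\big),\qquad
t_\bi=t\big(\nu_\bi,(\omega^{i_1},\dots,\omega^{i_n})\big).
$$
For $n=1$ we write $\sigma_i$ in place of $t_i$.

\medskip
The critical values of $(1-s)\Phi+s\nu_\bi$ are
$$
(d-1)\sum_k\big(s^{d/(d-1)}\zeta_k-s\big)-(1-s),\qquad\zeta_k^{d-1}=1.
$$
So the segment from $\Phi$ to $\nu_\bi$ lies in $\Omega$, except for its end point. There the chosen critical point has value $0$ and all other values have negative real part. Thus $t_\bi$ is defined, and it is the meridian of $\cD$ along this segment.

\begin{lemma}\label{one}
The group $\Pi_1$ is the braid group, and $\sigma_1,\dots,\sigma_{d-1}$ are Artin generators. There is an ordered $p^*\in S_1$ with labels $\sigma_1,\dots,\sigma_{d-1}$ from bottom to top.
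\end{lemma}

\proof
The space $S_1-\cD$ consists of the sets of $d$ points in $\CC$. On the segment from $\Phi$ to $\nu_0$ no root lies on the boundary of the sector $|\arg x|\le\pi/d$, except at $\Phi$ itself. So the two roots which meet at $x=1$ are the only ones in this convex sector. Hence $\sigma_0$, and by rotation each $\sigma_i$, is the half twist on the arc of the unit circle through $\omega^i$ which joins two neighbouring roots of $\Phi$.

For $|v|=1$ the critical values of $dvx-x^d$ form a regular $(d-1)$-gon. It turns clockwise by one step as $v$ turns from $\omega^{-i}$ to $\omega^{-i-1}$. At $v=\omega^{-i}$ its rightmost vertex has label $\sigma_i$. So for $v=\omega^{-1}$ the element $\sigma_i$ is given by the loop whose tail follows a large circle counterclockwise through $i-1$ steps and then runs radially inwards. An isotopy of the plane turns these tails into horizontal rays, the first one lowest. Moving the critical values along with it gives $p^*$.
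\qed

\subsection{Hurwitz moves on matrices}

Let $M=(u_{ai})$ be a matrix with entries in a group. The \emph{row move} $R_a$ applies the Hurwitz move to rows $a,a+1$, in every column. The \emph{column move} $C_i$ applies it to columns $i,i+1$, in every row. Call $M$ \emph{good} if
$$
[u_{aj},u_{bi}]=1\qquad\text{whenever }a<b,\ i<j.
$$
Call $M$ \emph{stable} if it is good and remains so under every sequence of moves $C_i^{\pm1}$.

Write ${}^{\ex}\ew=\ex\ew\ex^{-1}$. For $M=\left(\begin{smallmatrix}\ew&\ex\\ \ey&\ez\end{smallmatrix}\right)$ we have
$$
CM=\begin{pmatrix}\ex&{}^{\ex}\ew\\ \ez&{}^{\ez}\ey\end{pmatrix},\qquad
C^{-1}M=\begin{pmatrix}\ew^{-1}\ex\ew&\ew\\ \ey^{-1}\ez\ey&\ey\end{pmatrix},\qquad
RM=\begin{pmatrix}\ey&\ez\\ {}^{\ey}\ew&{}^{\ez}\ex\end{pmatrix}.
$$
So $M$, $CM$ and $C^{-1}M$ are all good if and only if
\begin{equation}\label{star}
[\ex,\ey]=1,\qquad[\ez,{}^{\ex}\ew]=1,\qquad[\ez,{}^{\ey}\ew]=1.
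\end{equation}
Column moves can bring any two columns next to each other without changing them. Hence (\ref{star}) holds for every $2\times2$ submatrix of a stable matrix.

\begin{lemma}\label{commute}
The moves $R_a^{\pm1}$ preserve stability. On stable matrices they commute with the column moves.
\end{lemma}

\proof
Let $M$ be stable. Then $R_aM$ is good. For two entries in rows $a$ and $a+1$ this is the third relation of (\ref{star}). For other pairs it holds because each new entry is a word in the two old entries of its column.

The matrices $R_aC_iM$ and $C_iR_aM$ can differ only in the block where rows $a,a+1$ meet columns $i,i+1$. There they are
$$
\begin{pmatrix}\ez&{}^{\ez}\ey\\ {}^{\ez}\ex&{}^{\ez\ey\ez^{-1}\ex}\ew\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}\ez&{}^{\ez}\ey\\ {}^{\ez}\ex&{}^{\ez\ex\ez^{-1}\ey}\ew\end{pmatrix}.
$$
By (\ref{star}) the last entries are ${}^{\ez\ey\ex}\ew$ and ${}^{\ez\ex\ey}\ew$, and these are equal.

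Applying this to $C_i^{-1}M$ shows that $R_a$ commutes with $C_i^{-1}$ too. So for every sequence $\gamma$ of column moves $\gamma R_aM=R_a\gamma M$ is good, and $R_aM$ is stable. To treat $R_a^{-1}$, reverse the order of the rows and of the columns and invert all entries. This preserves goodness and exchanges moves with inverse moves.
\qed

\begin{lemma}\label{test}
Suppose that each row of $M$ satisfies Artin's relations. Then $M$ is stable if and only if all its $2\times2$ submatrices satisfy (\ref{star}).
\end{lemma}

\proof
Stability is a condition on two rows at a time. By lemma \ref{commute} it is invariant under transposition, so it is also a condition on two columns at a time. Thus $M$ is stable if and only if all its $2\times2$ submatrices are. In such a submatrix $M'$, either both rows are commuting pairs or both satisfy the braid relation. So $C^2$ or $C^3$ fixes $M'$, and its orbit consists of $M'$, $CM'$ and $C^{-1}M'$.
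\qed

\subsection{adding a variable}

Let $n\ge2$, and write $f\in S_n$ as $g+p$ with $g\in S_{n-1}$ and $p=p(x_n)\in S_1$. If $f$ is ordered, so are $g$ and $p$. Number their critical values $c_a$ and $c'_i$ from bottom to top. The ray loops around the values $c_a+c'_i$ then form a matrix. So a homomorphism $F_f\to H$ is the same as a matrix $M$ with entries in $H$.

Equality of two heights of $f$ defines a real hyperplane in the coordinates $c_{k,i}$, which we call a \emph{wall}. We always perturb paths so that they lie in $W$ and cross one wall at a time. By (C), a crossing exchanges some disjoint pairs of heights. Under transport, $M$ changes as follows.
\begin{itemize}
\item At a wall of $g$ it undergoes row moves, the same moves as the basis of $F_g$.
\item At a wall of $p$ it undergoes a column move, the same as the basis of $F_p$.
\item Any other wall is \emph{mixed}. The pairs exchanged there have the form $c_a+c'_j$, $c_b+c'_i$ with $a<b$ and $i<j$. So a good matrix does not change.
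\end{itemize}

\begin{prop}\label{ts}
The homomorphism $F_f\to H$ given by $M$ factors through $\Pi_n$ if and only if $M$ is stable, each column gives a homomorphism $F_g\to H$ which factors through $\Pi_{n-1}$, and each row gives a homomorphism $F_p\to H$ which factors through $\Pi_1$.
\end{prop}

\proof
Assume the three conditions. A loop in $S_n\cap W$ is a sum of loops $g_s$ and $p_s$. By lemma \ref{commute} the matrix stays stable along it, so the mixed walls have no effect. By the same lemma we may perform all the moves of $p_s$ first and those of $g_s$ afterwards. The former fix each row and the latter fix each column, by (Z). So $M$ returns to itself, and (Z) gives the factorisation.

For the converse it suffices to treat the matrix of labels, with $H=\Pi_n$. Consider a short path across a mixed wall at which $c_a+c'_j$ and $c_b+c'_i$ are exchanged. Modify it by first moving $c'_j$ horizontally far to the right, then crossing the wall, and then moving $c'_j$ back. The end points remain the same, because the tuples $(c'_1,\dots,c'_{d-1})$ with increasing heights form a convex set. On the new path the critical point with value $c_a+c'_j$ is always visible. So its label is the same on both sides of the wall. Moving $c'_i$ instead, we get the same for $c_b+c'_i$. Now the crossing preserves the product of the two labels taken from top to bottom, and it reverses their order. Hence they commute.

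So mixed walls do not change the matrix of labels. Multiply the critical values of $p$ by a positive factor which ranges from very small to very large. Only mixed walls are crossed, and every pair with $a<b$, $i<j$ is exchanged. Therefore the matrix of labels of every ordered polynomial is good. Any sequence of column moves can be realised by moving the critical values of $p$, so the matrix is stable. Finally, a loop of $p$ or of $g$ brings the matrix of labels back to itself. By (Z) this is the condition on the rows and on the columns.
\qed

\begin{lemma}\label{product}
The label of a visible critical point $(x_1,\dots,x_n)$ of $\sum p_k$ depends only on the labels $t(p_k,x_k)\in\Pi_1$. If these are $\sigma_{i_1},\dots,\sigma_{i_n}$, it is $t_\bi$.
\end{lemma}

\proof
By proposition \ref{ts}, each row of the matrix of labels of an ordered sum $g+p$ is the image of the labels of $p$ under a homomorphism $\Pi_1\to\Pi_n$. When $p$ moves, the row and the labels of $p$ undergo the same Hurwitz moves. So this homomorphism does not depend on $p$. Any variable may play the part of $x_n$. To compare two sums we therefore replace one summand at a time, after a small perturbation which makes all the sums involved ordered. For the last claim compare with $\nu_\bi=\sum\nu_{i_k}(x_k)$.
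\qed

The polynomial $p^*_\varepsilon(x)=\varepsilon^dp^*(x/\varepsilon)$, $\varepsilon>0$, has the same labels as $p^*$. For $\varepsilon_1\gg\dots\gg\varepsilon_n$ the sum
$$
f^*\quad=\quad p^*_{\varepsilon_1}(x_1)+\dots+p^*_{\varepsilon_n}(x_n)
$$
is ordered. Its labels from bottom to top are the $t_\bi$, $\bi\in I_n$, in lexicographic order. Hence these generate $\Pi_n$, and also $G_n$ by proposition \ref{zariski}. Moreover $\phi_f(\delta)=\delta_0$ for $f=f^*$, and therefore for all $f\in S$.

\begin{thm}\label{bp}
The group $\Pi_n$ is presented by the $t_\bi$, $\bi\in I_n$, and relations i)--iii).
\end{thm}

\proof
The case $n=1$ is lemma \ref{one}. For $n\geq2$ write $\bi=(a,i)$ with $a\in I_{n-1}$, and apply proposition \ref{ts} to $f^*$. By induction and lemma \ref{test}, $\Pi_n$ is presented by Artin's relations in each row, relations i)--iii) in each column, and (\ref{star}) for all
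$$
\ew=t_{a,i},\quad\ex=t_{a,j},\quad\ey=t_{b,i},\quad\ez=t_{b,j}\qquad(a<b,\ i<j).
$$
We compare (\ref{star}) with i)--iii), in the presence of the row and column relations.

The indices of $\ex$ and $\ey$ are never adjacent, so $[\ex,\ey]=1$ is a relation i). Suppose that the indices of $\ew$ and $\ez$ are not adjacent. Then $[\ew,\ex]=[\ey,\ez]=1$ or $[\ew,\ey]=[\ex,\ez]=1$, and the other two relations of (\ref{star}) both say $[\ew,\ez]=1$. Suppose that they are adjacent. Then $\ez\ex\ez^{-1}=\ex^{-1}\ez\ex$, so $[\ez,{}^{\ex}\ew]=1$ is equivalent to $\ez\ex\ew\ez=\ex\ew\ez\ex$, and likewise with $\ey$ in place of $\ex$. These are relations iii).

Thus our presentation consists of i)--iii), with the omission of those edges and triangles whose vertices lie in distinct rows and not all in one column. We show that the omitted relations follow. The vertices of such an edge or triangle lie in two columns $i,i+1$, and those in column $i$ have the smaller row indices. Let $(c,i+1)$ be the smallest vertex in column $i+1$, and put
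$$
u=t_{c,i+1}\,t_{c,i}\,t_{c,i+1}^{-1}=t_{c,i}^{-1}\,t_{c,i+1}\,t_{c,i}.
$$
By (\ref{star}), $u$ commutes with $t_{b,i+1}$ for $b>c$ and with $t_{a,i}$ for $a<c$. The braid relation in row $c$ gives $u\,t_{c,i+1}u^{-1}=t_{c,i}$. So conjugation by $u$ moves this vertex to column $i$ and fixes the others. After at most two such steps we have an edge or triangle in column $i$, where the relation is known.
\qed

\subsection{monodromy outside the family}

\begin{prop}\label{outside}
For $f\in S\cap W$ the map $\phi_f:F_f\to\Pi_n$ is invariant under $K$.
\end{prop}

\proof
Since $K$ is normal and $S\cap W$ is connected, it suffices to treat one $f$. Choose a linear form $\ell$ with $\ell-\sum x_k^d\in W$. By (C) we may choose $f$ so that no member of the line $L=f+\CC\ell\subset S$ has a critical value of multiplicity three or more.

Let $f'\in V$ be general and close to $f$. Put $L'=f'+\CC\ell$, and let $E$ be the affine space of polynomials with the same leading form as $f'$. The map $W\to V_{n-1}-\cD$ is onto by lemma \ref{linear}(a), so by Nori's lemma $K$ is the image of $\pi_1(E\cap W)$. The projection of $E\cap W$ along $\ell$ has a section by lemma \ref{linear}(b). So by lemma \ref{zvk} this group is generated by loops in $L'\cap W$. By lemma \ref{linear}(b) again, the points of $L'-W$ are close to those of $L-W$. Hence $K$ is generated by loops which follow $L\cap W$ to a small ball $O\subset V$ around some $f_*\in L-W$, make a circuit in $O\cap W$, and return. It remains to show that $\phi_g$ is invariant under $\pi_1(O\cap W)$ for $g\in O\cap S\cap W$.

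Each double critical value of $f_*$ splits into a pair with $(c_j-c_j')^2=a_j^{m_j}$, as in lemma \ref{double}. Let $\beta_j$ be the half twist of this pair. A loop in $O\cap W$ acts on $F_g$ by $\prod\beta_j^{m_jw_j}$, where $w_j$ is the winding number of $a_j$. For a small circle around $f_*$ in the direction of a general linear form, all $w_j$ equal $1$. This circle lies in $S$, so $\phi_g$ is invariant under $\prod\beta_j^{m_j}$. In a suitable basis of $F_g$ each $\beta_j$ involves only its own two generators. So $\phi_g$ is invariant under each $\beta_j^{m_j}$.
\qed

\section{the relation at infinity}\label{infinity}

\begin{lemma}\label{perron}
Let $f=Q-\sum a_kx_k^d$ with all $a_k>0$, where $Q\in V$ has non-negative coefficients and positive linear coefficients. Suppose that $f^{(d)}<0$ on $\RR_{\ge0}^n-\{0\}$. Then $f$ has a unique critical point $\rho\in\RR^n_{>0}$, and it is non-degenerate. Every other critical point $x$ satisfies $|f(x)|\le f(\rho)$ and $f(x)\ne f(\rho)$.
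\end{lemma}

\proof
The function $f$ has a maximum on $\RR^n_{\ge0}$. It is attained at an interior point $\rho$, since $\partial_kf>0$ where $x_k=0$. Thus $\partial_kQ(\rho)=d\,a_k\rho_k^{d-1}$. Note that $\partial_kQ$ has degree at most $d-1$ and positive constant term.

Let $x$ be a critical point, and choose $k$ so that $\lambda=|x_k|/\rho_k$ is maximal. If $\lambda>1$, then
$$
d\,a_k|x_k|^{d-1}=|\partial_kQ(x)|\le\partial_kQ(\lambda\rho)<\lambda^{d-1}\partial_kQ(\rho)=d\,a_k|x_k|^{d-1},
$$
which is absurd. So $|x_k|\le\rho_k$ for all $k$, and uniqueness follows. Similarly, let $v\ne0$ lie in the kernel of the Hessian at $\rho$, and let $\lambda=|v_k|/\rho_k$ be maximal. Then
$$
d(d-1)a_k\rho_k^{d-2}|v_k|\le\lambda\sum_l\rho_l\,\partial_l\partial_kQ(\rho)<\lambda(d-1)\partial_kQ(\rho)=d(d-1)a_k\rho_k^{d-2}|v_k|,
$$
which is again absurd.

At a critical point Euler's identity gives $f(x)=\sum_{j<d}(1-j/d)\,Q^{(j)}(x)$. This polynomial has non-negative coefficients and positive linear ones, so the last claim follows from $|x_k|\le\rho_k$.
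\qed

\begin{prop}\label{paths}
For each $\bi\in I_n$ there is a path in $W$, from a point $f\in S\cap W$ to a ball $O$ as in lemma \ref{escape}, which transports the asymptotic relation to a relation in $F_f$ whose image in $\Pi_n$ is relation iv) for $t_\bi$. Let $r_\bi$ be a meridian of $\cA$ in $O$, joined to the base point by this path and a path in $S\cap W$. Then $\pi_1(W)$ is generated by $K$ and the $r_\bi$.
\end{prop}

\proof
Consider the segment from $\Phi$ to $\nu_{(0,\dots,0)}$ in $V_{n-1}$, written in homogeneous form:
$$
h_s=-(1-s)\sum_{k=1}^nx_k^d+s\sum_{k<n}\big(d\,x_kx_n^{d-1}-x_k^d-(d-1)x_n^d\big),\qquad0\le s\le1.
$$
For $s<1$ the form $h_s$ is non-singular. It is also negative on $\RR^n_{\ge0}-\{0\}$, by the inequality of the arithmetic and geometric means. The only singularity of $h_1$ is a node at $(1:\dots:1)$. Put
$$
f_s=h_s+d\sum_{k=1}^nx_k+s\sum_{k=1}^nx_k^{d-1}.
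$$
Then $f_0\in S$ and $f_1\in\cA'$, and lemma \ref{perron} applies for all $s<1$. So $f_s$ has a simple positive critical value which is strictly to the right of all others and has maximal modulus. For $s=0$ it is taken at $(1,\dots,1)$. For $s$ close to $1$ it must be the value $c_\infty$ of lemma \ref{escape}.

Now substitute $\omega^{-i_k}x_k$ for $x_k$. This does not change the critical values, and $f_0$ becomes $\nu_\bi$ plus a constant. So the rightmost critical value at $s=0$ has label $t_\bi$. Stop the path shortly before $s=1$ and perturb it slightly into $W$, keeping the initial point in $S$. The distinguished value stays rightmost throughout, so its ray loop is transported to the loop $\tau$ in (\ref{asym}). Since $\phi_f(\delta)=\delta_0$, this proves the first claim.

After the substitution, $h_s$ is the segment from $\Phi$ to $\nu_\bj$ in $V_{n-1}$, where $j_k=i_k-i_n$. All of $S$ has the same leading form. So $r_\bi$ maps to $t_\bj\in G_{n-1}$. Taking $i_n=1$ we obtain all $t_\bj$ with $\bj\in\{0,\dots,d-2\}^{n-1}$. These are the images of the generators $t_\bj$, $\bj\in I_{n-1}$, under the automorphism of $G_{n-1}$ induced by $x_k\mapsto\omega x_k$, $k<n$. So they generate $G_{n-1}$. (For $n=1$ we obtain the generator of $G_0=\ZZ$.) This proves the second claim.
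\qed

\section{passing to projective space}

Let $\lambda_\kappa\in G_n$, $0\le\kappa\le n$, be the loop which turns the coefficient of $x_\kappa^d$ in $\Phi$ once counterclockwise around $0$. These loops lie in the torus of non-singular diagonal forms, and their product is the fibre of the $\CC^*$-bundle $V-\cD\to\cU_{n,d}$. Hence
\begin{equation}\label{quot}
\pi_1(\cU_{n,d})\quad=\quad G_n\big/\langle\lambda_0\lambda_1\cdots\lambda_n\rangle .
\end{equation}

\begin{prop}\label{torus}
In $G_n$ we have $\lambda_\kappa=\delta_\kappa$ for all $\kappa$.
\end{prop}

\proof
The loop $\lambda_0$ is the image of $\delta$, so $\lambda_0=\delta_0$.

Let $n=1$. Exchanging $x_0$ and $x_1$ fixes $\Phi$ and takes $\lambda_0$ to $\lambda_1$. It acts on $\PP^1$ by $x\mapsto1/x$. By the description of the half twists in the proof of lemma \ref{one}, it takes $\sigma_i$ to $\sigma_{d-i}$ in $\pi_1(\cU_{1,d})$. The same holds in $G_1$, because meridians have linking number $1$ with $\cD$, while the $\CC^*$-fibre has non-zero linking number. So $\lambda_0=\sigma_{d-1}\cdots\sigma_1$ implies $\lambda_1=\sigma_1\cdots\sigma_{d-1}$.

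For general $n$ and $\kappa\ge1$, the map $p\mapsto p(x_\kappa)-\sum_{l\ne0,\kappa}x_l^d$ sends $V_1-\cD$ to $V_n-\cD$ and $\lambda_1$ to $\lambda_\kappa$. Represent $\sigma_m$ by the $m$-th ray loop of $p^*$. To find its image, deform each $-x_l^d$ to $p^*_{\varepsilon_l}(x_l)$, where the $\varepsilon_l$ are small and decrease rapidly with $l$. The $m$-th critical value of $p^*$ splits into a cluster. By lemma \ref{product} its labels are the $t_\bi$ with $i_\kappa=m$, in lexicographic order from bottom to top. The loop encloses exactly this cluster, so the image of $\sigma_m$ is $\prod^\downarrow_{i_\kappa=m}t_\bi$. Hence $\lambda_\kappa=\delta_\kappa$.
\qed

\section{Conclusion}

\proof[ of the Main Theorem]
Let $H$ be the group presented by i)--iv). By theorem \ref{bp} it is the quotient of $\Pi_n$ by iv). By propositions \ref{zariski} and \ref{paths} the relations iv) hold in $G_n$. So for $f\in S\cap W$ we have surjections
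$$
F_f\longrightarrow\Pi_n\longrightarrow H\longrightarrow G_n .
$$
Let $N$ be the kernel of $F_f\to H$. It is preserved by transport in $S\cap W$. To prove $H=G_n$ we must show that $N$ contains the relations (a) and (b) of proposition \ref{zariski}.

It contains (a) by proposition \ref{outside}. In particular $N$ is invariant under $K$. By proposition \ref{paths}, the transport of $N$ along the tail of $r_\bi$ contains the asymptotic relation. We saw in the proof of proposition \ref{zariski} that, with base point $z=R$, the meridian acts trivially modulo this relation. So $N$ is invariant under $r_\bi$ as well, and therefore under all of $\pi_1(W)$.

Consequently transport defines a normal subgroup $N_g\subset F_g$ for every $g\in W$, independently of the path. Consider the points of $\cA'$ near which $N_g$ contains the asymptotic relation. They form an open and closed set, because each $O\cap W$ is connected and transport in it preserves the relation. This set is not empty, and $\cA'$ is connected. So $N$ contains all the relations (b), and $H=G_n$.

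By (\ref{quot}) and proposition \ref{torus}, adding relation v) gives $\pi_1(\cU_{n,d})$.
\qed

\subsection{Remarks}\label{remarks}

Three conventions in the arXiv version of \cite{l1} need a comment. In the word $\delta_\kappa$ the $\kappa$-th index is compared first, as in the examples of its section 7.1. Its introduction prints iv) without the inverses, which are present in its section 7. Its theorem leaves the order of the triple in iii) implicit, and its examples list the triples in increasing order. We have taken them in the order in which they occur in $\delta_0$, as L\"onne does in the later paper \cite{l3}. The following example shows that the last two points are forced.

\paragraph{Example}
Let $(n,d)=(2,3)$, $a=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $b=\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$. The assignment
$$
t_{11}\mapsto a,\qquad t_{12},\,t_{21}\mapsto b,\qquad t_{22}\mapsto bab^{-1}
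$$
satisfies i)--iii). It sends each $\delta_\kappa$ to $(ba)^2$, which has order three, and each $t_\bi^{-1}\delta_0$ to a matrix with square $-1$. So it defines a homomorphism $\pi_1(\cU_{2,3})\to\operatorname{SL}_2\ZZ$. Relation iii) in increasing order would make $a$ commute with $b^2ab^{-2}$. Relation iv) without the inverses would make $a$ commute with $b^{-2}$. Both are false.

\end{document}
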